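# The positive-energy bound on the transmission of Fock states: proof for the inverted oscillator and breakdown under a Kerr nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations suggest that a displaced Fock state never crosses an inverted-oscillator barrier with probability larger than the positive-energy fraction of its initial Wigner function, with or without a Kerr nonlinearity. We examine this bound analytically. Without the nonlinearity, we prove it for every Fock index $n$, every sub-barrier displacement and all times. With a weak Kerr term, we compute the leading difference between the maximal first-passage transmission and the positive-energy fraction. The bound survives for $n\le3$, the indices for which it was tested, and fails at suitable displacements for every $n\ge4$. The proof uses a perturbation estimate that remains valid almost up to twice the Ehrenfest time. Later passages produce an explicit staircase whose steps tend to $1/2$, so the bound eventually fails even for coherent states.

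## I. Introduction

Barrier penetration has tested the relation between quantum and classical mechanics since the theory of α decay [1]. The standard model of a smooth barrier top is the inverted oscillator. Its transmission coefficient goes back to Kemble [2], and its phase-space description is well understood [3–5]. A Kerr term closes its separatrix into a figure eight and gives the squeeze-driven Kerr oscillator of superconducting circuits [6–8].

For motion near such a separatrix, Colin de Verdière and Parisse derived the quantization rules [9]. De Bièvre and Robert described the splitting of a wave packet on logarithmic time scales [10]. Paul showed that the packet is reconstructed after each circuit [11], and Lablée studied its revivals [12].

Nader [13] recently compared the exact transmission of displaced Fock states with the truncated Wigner approximation (TWA) [14]. The central finding was that the transmission stays below the positive-energy fraction of the initial Wigner function. The evidence consists of short numerical time traces with $n\le3$, at Kerr strengths $K=0$ and $K=10^{-2}$.

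In this work we prove the bound at $K=0$ (Theorem 1). We then determine when it survives a weak nonlinearity during the first passage, and find a threshold between $n=3$ and $n=4$ (Theorem 2). This is an effect of first order in $K$, which plays the role of $\hbar$. It lies below the accuracy of Ref. [11], where the error is $O(\hbar^{\gamma/2})$ with $\gamma<1/5$, so it requires a new estimate (Proposition 1). Finally, we combine that estimate with the return mechanism of Refs. [9,11] to treat later passages (Theorem 3), and give a long-time counterexample at the parameters of Ref. [13].

## II. Models and Hamiltonians

### A. Inverted harmonic oscillator

We set $\hbar=1$ and use $u=(p+q)/\sqrt2$ and $v=(p-q)/\sqrt2$, so that $[u,v]=i$ and

$$H_0=\tfrac12(p^2-q^2)=\tfrac12(uv+vu).\tag{1}$$

The flow is $(u,v)\mapsto(e^tu,e^{-t}v)$. The operator $H_0$ has purely absolutely continuous spectrum. It commutes with $\operatorname{sgn}u$, with $\operatorname{sgn}v$ and with the parity $\Pi$.

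The initial states are $\psi=D(\alpha)|n\rangle$ with $\alpha=(\bar q+i\bar p)/\sqrt2$. We label the displacement by

$$d=-\langle u\rangle,\qquad b=\langle v\rangle .$$

Then $\langle H_0\rangle=-db$. The state is centered on the left, with sub-barrier mean energy, exactly when $d,b>0$. It has $\bar p\ge0$ when $b\ge d$.

### B. Inverted oscillator with a Kerr term

The quantum and classical Hamiltonians of Ref. [13] are

$$H_K=H_0+KV,\quad V=a^{\dagger2}a^2,\qquad h_K=uv+\tfrac K4r^4,\tag{2}$$

where $r^2=u^2+v^2$. Other drive strengths follow by rescaling time. The region $h_K<0$ consists of the two lobes of a lemniscate. A packet travels around a lobe in a time

$$L=\ln(2/K),\tag{3}$$

up to a bounded correction. It reaches the far end near the Ehrenfest time $L/2$.

## III. Quantum dynamics in phase space

### A. Wigner function and positive-energy fraction

Let $W$ be the initial Wigner function and $\Theta$ the step function. The transmission probability and the positive-energy fraction are

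$$P_K(t)=\|\Theta(q)e^{-itH_K}\psi\|^2,\qquad F_K=\iint\Theta(h_K)\,W\,du\,dv .\tag{4}$$

The fraction $F_K$ is called $P_0(E>0)$ in Ref. [13], and the proposed bound is

$$P_K(t)\le F_K.\tag{5}$$

For our states $W(u,v)=W_n(u+d,v-b)$, where $W_n$ is the radial Wigner function of $|n\rangle$. Every quadrature of $|n\rangle$ has density $\phi_n^2$, with $\phi_n$ the normalized Hermite function. We write $T_n(x)=\int_x^\infty\phi_n^2$.

The sign changes of $W_n$ prevent a classical proof of (5). They are controlled by the following identity, which complements the known positivity of integrals outside centered discs [15].

**Lemma 1.** For all real $x$ and all $b>0$,

$$\int_b^\infty W_n(x,y)\,dy=\frac1\pi\int_0^{\pi/2}\phi_n\!\Big(\sqrt{x^2+b^2/\sin^2\vartheta}\Big)^2d\vartheta>0.\tag{6}$$

*Proof.* Craig's formula [16] states that $\operatorname{erfc}z=\frac2\pi\int_0^{\pi/2}e^{-z^2/\sin^2\vartheta}d\vartheta$ for $z\ge0$. With $z=b\sqrt\lambda$, it gives the equality in (6) for the function $e^{-\lambda(x^2+y^2)}$, with its marginal $\sqrt{\pi/\lambda}\,e^{-\lambda x^2}$ in place of $\phi_n^2$.

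The function $W_n$ is a linear combination of $\lambda$-derivatives of this Gaussian at $\lambda=1$, so the equality follows by linearity. The inequality is strict because $\phi_n$ has finitely many zeros. ∎

### B. Perturbation theory up to the return time

In norm, the Dyson expansion is controlled only while $Ke^{4t}\ll1$, that is, for $t$ below $L/4$. The transmission generally settles to accuracy $o(K)$ only after $L/2$. We therefore need an expansion with a longer range.

Let $N=a^\dagger a$ and $\|\psi\|_m=\|(N+1)^{m/2}\psi\|$. Below, $C$ and $m$ may change from line to line, but do not depend on $K\in(0,1]$, on $t$ or on the vectors.

**Proposition 1.** Fix $\tau<1$. For every Schwartz vector $\psi$, uniformly in $|t|\le\tau L$,

$$P_K(t)=P_0(t)+KP^{(1)}(t)+O\big(K^{3/2}\|\psi\|_m^2\big).\tag{7}$$

Here $P_0(t)=\langle A_t\rangle$ and $P^{(1)}(t)=\langle i[Z_t,A_t]\rangle$, with

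$$A_t=\Theta(e^tu-e^{-t}v),\qquad Z_t=\int_0^te^{isH_0}Ve^{-isH_0}ds .$$

*Proof.* By time reversal we may take $t\ge0$. Let $U(t)=e^{-itH_\kappa}$ with $0\le\kappa\le K$. These operators preserve the Schwartz space.

*Step 1: growth of moments.* Put $f(k)=(k+1)(k+3)\cdots(k+2m-1)$, so that $f(k+2)-f(k)=2mf(k)/(k+1)$. The Kerr term commutes with $f(N)$. In terms of Fock amplitudes $c_k$,

$$\Big|\frac{d}{dt}\langle f(N)\rangle\Big|\le\sum_k\sqrt{(k+1)(k+2)}\,[f(k+2)-f(k)]\,|c_kc_{k+2}|\le2m\sum_k\sqrt{f(k)f(k+2)}\,|c_kc_{k+2}|.$$

The last expression is at most $2m\langle f(N)\rangle$. Hence

$$\|U(t)\psi\|_m\le Ce^{m|t|}\|\psi\|_m.\tag{8}$$

*Step 2: polynomial insertions stay bounded.* Take $0\le s_1\le\dots\le s_\ell\le t\le\tau L$ and Weyl-ordered monomials $R_1,\dots,R_\ell$ in $u,v$, of total degree at most $D$. Define

$$M=\langle\chi,U(t-s_\ell)R_\ell\cdots U(s_2-s_1)R_1U(s_1)\psi\rangle ,$$

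and let $\mathcal M_D$ be the supremum of $|M|$ over the $s_i$ and the monomials. We claim that

$$\mathcal M_D\le C\|\chi\|_m\|\psi\|_m,\tag{9}$$

with $C,m$ depending only on $\ell,D,\tau$.

Use the familiar device of cutting the product at time $t/2$, so that one half acts on $\psi$ and the adjoint of the other acts on $\chi$. Then (8) gives the crude bound

$$\mathcal M_D\le Ce^{Dt/2}\|\chi\|_D\|\psi\|_D.\tag{10}$$

We prove (9) by induction on $\ell$, the case $\ell=0$ being unitarity. If $R_1$ has symbol $u^jv^k$, then

$$\partial_{s_1}M=(j-k)M+\kappa M'.$$

Here $M'$ has $i[V,R_1]$ in place of $R_1$, which raises the degree by at most two.

If $j\le k$, integrate this equation from $s_1=0$. If $j>k$, integrate it backward from $s_1=s_2$, or from $s_1=t$ when $\ell=1$. In either case the integrating factor is at most one. The boundary term has only $\ell-1$ insertions, because $R_1$ merges with $\psi$, $R_2$ or $\chi$. The induction hypothesis therefore gives

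$$\mathcal M_D\le C\|\chi\|_m\|\psi\|_m+CKt\,\mathcal M_{D+2}.$$

Iterate this inequality $\mu$ times and apply (10). The coefficient of the last term is at most $Ce^{Dt/2}(Kte^t)^\mu$. Since $e^t\le(2/K)^\tau$, it is bounded once $\mu(1-\tau)>\tau D/2$. This proves (9).

*Step 3: weak expansion.* By Duhamel's formula, the first two $\kappa$-derivatives of $\langle\chi,U(t)\psi\rangle$ are time integrals of expressions $M$ with one and two insertions of $V$. Taylor's theorem and (9) give

$$e^{-itH_K}\psi=\psi^0_t+K\psi^1_t+\rho_t,\tag{11}$$

where $\psi^0_t=e^{-itH_0}\psi$, $\psi^1_t=-ie^{-itH_0}Z_t\psi$, and

$$\|\psi^1_t\|_{-m}\le CL\|\psi\|_m,\qquad\|\rho_t\|_{-m}\le CK^2L^2\|\psi\|_m .$$

If $g(q)$ is a smooth compactly supported cutoff, the same bounds hold for $g\psi_t^1$ and $g\rho_t$ in the Sobolev space $H^{-m}$.

*Step 4: local regularity.* In the position representation $V=p^4/4+B$, where $B$ is a second-order operator with polynomial coefficients. Put $\Omega=1+p^2/2+\kappa p^4/4$. For any Schwartz function $f$,

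$$\Omega gf=gH_\kappa f+[\Omega,g]f+g(1+q^2/2-\kappa B)f .$$

The last two terms consist of a first-order operator and $\kappa$ times a third-order operator. Uniformly in $\kappa$, the multiplier $\Omega^{-1}$ gains two derivatives and $\kappa\Omega^{-1}$ gains four. With a cutoff $\tilde g$ equal to one near the support of $g$,

$$\|gf\|_{H^{\sigma+1}}\le C\big(\|\tilde gH_\kappa f\|_{H^\sigma}+\|\tilde gf\|_{H^\sigma}\big).$$

Induction on $\sigma$ gives, for all times,

$$\|gU(t)\psi\|_{H^\sigma}\le C\sum_{j\le\sigma}\|H_\kappa^j\psi\|\le C\|\psi\|_{4\sigma}.\tag{12}$$

The coefficients of $Z_t$ are $O(e^{4t})=O(K^{-4})$. Thus $g\psi_t^1$ and $g\rho_t$ are $O(K^{-4}\|\psi\|_{4\sigma+4})$ in $H^\sigma$, for every $\sigma$. Interpolating with Step 3 and taking $\sigma$ large yields

$$\|g\psi^1_t\|_{H^4}\le CK^{-1/8}\|\psi\|_m,\qquad\|g\rho_t\|_{H^4}\le CK^{7/4}\|\psi\|_m.\tag{13}$$

*Step 5: the current.* Integration by parts expresses $\dot P_K$ as a Hermitian form, affine in $K$, in the wave function and its first three derivatives at $q=0$. By (11)–(13), this form equals its first-order Taylor polynomial in $K$ up to $O(K^{7/4}\|\psi\|_m^2)$. Integrating over a time at most $L$ proves (7). ∎

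## IV. Results

### A. Displaced Fock states in the inverted oscillator

**Theorem 1.** For all $n\ge0$, $d,b>0$ and real $t$, one has $P_0(t)<F_0$. More precisely,

$$P_0(t)=T_n(\gamma),\qquad\gamma=\frac{d+\varepsilon b}{\sqrt{1+\varepsilon^2}},\qquad\varepsilon=e^{-2t},\tag{14}$$

and $F_0=T_n(d)+G_n(d,b)$, where

$$G_n(d,b)=\frac1\pi\int_{-d}^{d}dx\int_0^{\pi/2}\phi_n\!\Big(\sqrt{x^2+b^2/\sin^2\vartheta}\Big)^2d\vartheta,\qquad0<G_n\le T_n(b).\tag{15}$$

*Proof.* The operator $A_t$ selects positive values of the quadrature $(u-\varepsilon v)/\sqrt{1+\varepsilon^2}$, whose mean is $-\gamma$. This gives (14).

The number $T_n(d)$ is the integral of $W$ over $u>0$. Hence $F_0-T_n(d)$ is the integral over $\{u<0,v<0\}$ minus the integral over $\{u>0,v<0\}$. Since $W_n$ is even in each variable,

$$F_0-T_n(d)=\int_{-d}^{d}dx\int_b^\infty W_n(x,y)\,dy .$$

Lemma 1 gives the formula for $G_n$ and its positivity. Extending the $x$ integration to the whole line gives $G_n\le T_n(b)$.

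The reflection $(u,v)\mapsto(-v,-u)$ preserves $uv$ and exchanges $d$ and $b$, so also $F_0>T_n(b)$. Finally $\gamma>\min(d,b)$, and therefore $P_0(t)<T_n(\min(d,b))<F_0$. ∎

By linearity, the bound extends to mixtures of Fock states with a common displacement.

Equation (14) also locates the plateaus reported in Ref. [13]. For $b\ge d$ and $t\ge0$, the quantity $\gamma$ decreases from $|\bar q|$ to $d$, and $\dot P_0=-\dot\gamma\,\phi_n(\gamma)^2$. There is one horizontal inflection point for each Hermite zero in $(d,|\bar q|)$.

### B. First passage with a small Kerr nonlinearity

The margin $G_n$ is exponentially small in $b^2$, so a weak nonlinearity can overcome it. Whether it does is decided by

$$\Lambda_n(d)=\phi_n'(d)^2+(d^2+7-2n)\,\phi_n(d)^2.\tag{16}$$

**Theorem 2.** Fix $n\ge0$, $d>0$ and $\frac12<\tau<1$. As $K\to0$, uniformly for $d\le b\le L$,

$$\max_{0\le t\le\tau L}P_K(t)-F_K=-G_n(d,b)-\frac{Kb}{8}\Lambda_n(d)+O\big(Ke^{-b^2/2}\big)+o(K).\tag{17}$$

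For all sufficiently small $K$, these states have negative mean energy, and the following statements hold.

1. If $\Lambda_n(d)>0$, the bound (5) holds for all $d\le b\le L$ and $0\le t\le\tau L$. This is the case for every $d>0$ when $n\le3$.
2. If $\Lambda_n(d)<0$, the bound is violated during the first passage for all $\sqrt{2L}\le b\le L$, by $Kb|\Lambda_n(d)|/8+o(K)$. For every $n\ge4$, this is the case on an open interval of $d$.

*Proof.* In the stated range $\|\psi\|_m\le CL^m$, and the Schwartz seminorms of $W$ are bounded by powers of $L$. Also $\langle H_K\rangle=-db+O(KL^4)<0$.

*The first-order transmission.* The Weyl symbol of $V$ is $r^4/4-r^2+1/2$. Integrating it along the flow gives the symbol

$$Z_t=\frac{\varepsilon^{-2}-1}{16}u^4+\frac t2u^2v^2+\frac{1-\varepsilon^2}{16}v^4-\frac{\varepsilon^{-1}-1}{2}u^2-\frac{1-\varepsilon}{2}v^2+\frac t2 .$$

Use the canonical coordinates $(w,v)$ with $w=u-\varepsilon v$, in which $A_t=\Theta(w)$. The Moyal series terminates, so the symbol of $i[Z_t,A_t]$ is

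$$\delta(w)\,\partial_vZ_t-\tfrac1{24}\delta''(w)\,\partial_v^3Z_t ,$$

with derivatives taken at fixed $w$. Substituting $u=w+\varepsilon v$ gives

$$\partial_vZ_t\big|_{w=0}=\tfrac14v^3-v,\qquad\partial_v^3Z_t=\tfrac32v,$$

up to polynomials with coefficients $O((1+t)\varepsilon)$. Hence $P^{(1)}(t)=I+O(L^m\varepsilon)$, where

$$I=\int\Big[\Big(\frac{v^3}{4}-v\Big)W-\frac v{16}\,\partial_u^2W\Big]_{u=0}dv.\tag{18}$$

*The maximum over time.* For $b\ge d$ and $0<\varepsilon\le1$, we have $d(1+\varepsilon/3)\le\gamma\le d+\varepsilon b$. The zeros of $\phi_n$ are simple, so there is a constant $c_1>0$ with

$$c_1\varepsilon^3\le T_n(d)-P_0(t)\le Cb\varepsilon .$$

Proposition 1 now gives

$$P_K(t)-T_n(d)-KI\le-c_1\varepsilon^3+CL^m(K\varepsilon+K^{3/2}).$$

The maximum of the right side over $\varepsilon$ is $o(K)$. At $t=\tau L$ we have $\varepsilon=(K/2)^{2\tau}$, and the left side is itself $o(K)$ because $\tau>1/2$. Therefore

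$$\max_{0\le t\le\tau L}P_K(t)=T_n(d)+KI+o(K).\tag{19}$$

*The positive-energy fraction.* In polar coordinates for $(u,v)$, the condition $h_K>0$ reads $\sin2\varphi>-Kr^2/2$. The Kerr term thus adds an angle $\frac12\arcsin(Kr^2/2)$ next to each of the four half-axes. The region $r>K^{-1/2}$ contributes only to the error, by the rapid decay of $W$. Expanding gives

$$F_K=F_0+\frac K4\int|v|^3W(0,v)\,dv+\frac K4\int|u|^3W(u,0)\,du+O(K^2L^m).\tag{20}$$

Subtract (20) from (19). The integral along $v=0$ is $O(e^{-b^2/2})$, and so is the error made by replacing $|v|^3$ with $v^3$. The cubic terms then cancel. Since $\int vW(u,v)\,dv=b\,\phi_n(u+d)^2$, the remaining term of order $K$ is

$$-Kb\Big[\phi_n^2+\tfrac1{16}(\phi_n^2)''\Big](d).\tag{21}$$

The oscillator equation $\phi_n''=(x^2-2n-1)\phi_n$ turns this into $-Kb\Lambda_n(d)/8$. This proves (17).

*The sign.* Suppose $\Lambda_n(d)>0$. For $b$ above a fixed $b_0$, the term $Kb\Lambda_n/8$ dominates both errors in (17). On $[d,b_0]$, the function $G_n$ has a positive minimum. So (17) is negative throughout for small $K$. For $n\le3$, we have $\Lambda_n>0$ because $7-2n>0$ and $\phi_n,\phi_n'$ have no common zero.

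If $b\ge\sqrt{2L}$, then $G_n\le T_n(b)=o(K)$ and $e^{-b^2/2}=o(1)$. This gives the stated violation when $\Lambda_n(d)<0$.

For even $n\ge4$, we have $\Lambda_n(0)=(7-2n)\phi_n(0)^2<0$. For odd $n\ge5$, we have $2n+1-x^2\ge8$ on $[0,\sqrt3]$, so Sturm comparison gives a zero of $\phi_n$ in $(0,\pi/\sqrt8\,]$. Between the origin and this zero lies an extremum $d$. There $d^2<3\le2n-7$, so $\Lambda_n(d)<0$. In both cases continuity gives an open interval of positive $d$. ∎

The two terms in (21) have different origins. The first comes from the difference between $h_K$ and the Weyl symbol of $H_K$, and never raises the transmission relative to $F_K$. The second is the Moyal correction, which raises it near the maxima of $\phi_n^2$ and wins from $n=4$ on.

The threshold thus refers to the classical Hamiltonian used in Ref. [13]. If $F_K$ is defined with the separatrix of the Weyl symbol, the same calculation removes the first term, and the bound fails at suitable displacements for every $n$.

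### C. Repeated passages

Let $\theta(E)=\arctan e^{\pi E}$, so that $\sin^2\theta=(1+e^{-2\pi E})^{-1}$ is Kemble's transmission coefficient. We write $\hat\theta=\theta(H_0)$.

**Theorem 3.** Fix a normalized $\psi$ and an integer $k\ge1$. If $K\to0$ and $t/L$ tends to a point of $(k-1,k)$, then

$$P_K(t)\to Q_k=\big\|\Theta(-v)e^{ik\hat\theta\Pi}\psi\big\|^2.\tag{22}$$

Moreover, $Q_k\to1/2$ as $k\to\infty$. For displaced Fock states, $Q_1=T_n(d)$ and

$$\Big|\sqrt{Q_k}-\|\sin(k\hat\theta)\psi\|\Big|\le\sqrt{T_n(b)}.\tag{23}$$

*Proof.* We first derive the quantization rule of the type given in Ref. [9] for the present Hamiltonian. Put $c=1/(2K)$. In the Bargmann representation, an eigenvector of $H_K$ is an entire solution of

$$(1-z^2/c)\,y''+(z^2+2E)\,y=0.\tag{24}$$

Unless $E=-c/2$, this equation forces $y(\pm\sqrt c)=0$.

On $0<z<\sqrt c$, set $\zeta=c\sqrt{1-z^2/c}$, $x=c-\zeta$ and $Y=(dx/dz)^{1/2}y$. Then

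$$Y_{xx}+\Big[1+\frac Ex+\frac E{2c-x}+\frac{3\zeta^2}{4x^2(2c-x)^2}-\frac3{4\zeta^2}\Big]Y=0 .$$

Let $c\to\infty$ with $E$ bounded, and consider three regions. All asymptotic forms below also hold for the first derivative, uniformly in $E$.

*Bounded $x$.* By continuous dependence in (24), the even and odd solutions converge, up to normalization, to

$$x^\nu e^{-ix}\,{}_1F_1(\nu+iE/2;2\nu;2ix),$$

with $\nu=\nu_+=\frac14$ and $\nu=\nu_-=\frac34$ respectively. At large $x$ these are asymptotic to multiples of $\cos(x+\frac E2\ln2x+\delta_\pm)$ [17], where

$$\delta_\pm=\arg\Gamma(\nu_\pm-iE/2)-\pi\nu_\pm/2 .$$

*Bounded $\zeta$.* The coefficient is $1-3/(4\zeta^2)+O(1/c)$, and $y(\sqrt c)=0$ gives $Y=O(\zeta^{3/2})$. The Volterra equation for this solution shows that it converges, up to normalization, to $\sqrt\zeta J_1(\zeta)$. At large $\zeta$ this is asymptotic to a multiple of $\cos(\zeta-3\pi/4)$.

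*The interval $R\le x\le c-R$.* Let $\Phi=x+\frac E2\ln\frac{4cx}{2c-x}$. The functions $\Phi_x^{-1/2}e^{\pm i\Phi}$ solve an equation whose coefficient differs from ours by $O(x^{-2}+\zeta^{-2})$. By variation of constants, the phase of $Y$ relative to $\Phi$ changes by $O(1/R)$ across the interval.

For bounded $\zeta$, we have $\Phi=c-\zeta+EL/2+o(1)$. Taking $c\to\infty$ and then $R\to\infty$ shows that $c+EL/2+\delta_\pm=3\pi/4+o(1)$ modulo $\pi$. Every eigenvalue of parity $\pm$ in a bounded window therefore obeys, uniformly,

$$e^{-iEL}=e^{i/K}S_\pm(E)+o(1),\qquad S_\pm(E)=e^{\pm i\pi/4}\frac{\Gamma(\nu_\pm-iE/2)}{\Gamma(\nu_\pm+iE/2)}.\tag{25}$$

The reflection formula gives

$$\frac{S_+}{S_-}=i\,\frac{\sin\pi(\frac14+\frac{iE}2)}{\sin\pi(\frac14-\frac{iE}2)}=e^{2i\theta(E)} .$$

Hence $S_\pm=e^{i\eta}e^{\pm i\theta}$ for a continuous real function $\eta(E)$.

Since $H_K\to H_0$ on a common core, $f(H_K)\to f(H_0)$ strongly for every bounded continuous $f$ [18]. Apply (25) after a compactly supported energy cutoff, let $K\to0$, and then remove the cutoff. This gives the strong limit

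$$e^{-i/K}e^{-iLH_K}\to S=e^{i\eta(H_0)}e^{i\hat\theta\Pi}.\tag{26}$$

By density, Proposition 1 implies that $P_K(s)-P_0(s)\to0$ uniformly in $|s|\le\tau L$, for every fixed vector. Apply this to $S^k\psi$ with $s=t-kL$. As $s\to-\infty$, the projector $A_s$ converges strongly to $\Theta(-v)$, which commutes with $\eta(H_0)$. This proves (22). Applying the same statement to $\psi$ with $s=t$ gives $Q_1=T_n(d)$.

Parity anticommutes with $\operatorname{sgn}v$, so

$$Q_k=\tfrac12-\tfrac12\big\langle\psi,\operatorname{sgn}(v)\,e^{2ik\hat\theta\Pi}\psi\big\rangle .$$

The operator $\hat\theta\Pi$ has absolutely continuous spectrum, and the Riemann–Lebesgue lemma gives $Q_k\to1/2$.

Finally, with $\psi_-=\Theta(-v)\psi$,

$$\Theta(-v)e^{ik\hat\theta\Pi}\psi=i\Pi\sin(k\hat\theta)\psi+e^{-ik\hat\theta\Pi}\psi_- .$$

Since $\|\psi_-\|^2=T_n(b)$, this proves (23). ∎

Because $F_K\to F_0$, any state with $F_0<1/2$ violates (5) after finitely many passages when $K$ is small. This includes every sub-barrier coherent state, for which $F_0=\frac12-\frac12\operatorname{erf}(d)\operatorname{erf}(b)$. By (15), it also includes every displaced Fock state with $T_n(d)+T_n(b)<1/2$.

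The TWA misses this growth even without initial Wigner negativity. A classical trajectory can be found at $q>0$ only if $h_K\ge0$ or if it starts in the right lobe, which lies in $v<0$. For a coherent state, the TWA transmission therefore never exceeds $F_K+T_0(b)$. When $F_0+T_0(b)<1/2$, its error at late passages does not vanish as $K\to0$.

### D. Long-time average at finite nonlinearity

Equation (24) also gives an exact statement for every $K>0$. The lowest level $E=-c/2$ is the known doublet spanned by the coherent states $|{\pm\beta}\rangle$, with $\beta=\sqrt c$ [6].

At any other energy, two entire solutions both vanish at $z=\beta$, so their constant Wronskian is zero. These levels are therefore simple and have definite parity. They contribute nothing to the time average of $\operatorname{sgn}q$.

Within the doublet, $\langle\pm\beta|\operatorname{sgn}q|{\pm\beta}\rangle=\pm\operatorname{erf}(K^{-1/2})$ and $\langle\beta|\operatorname{sgn}q|{-\beta}\rangle=0$. Projecting onto the normalized even and odd combinations gives

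$$\lim_{T\to\infty}\frac1T\int_0^TP_K\,dt=\frac12+\frac{\operatorname{erf}(K^{-1/2})}{2(1-e^{-2/K})}\Big(|\langle\beta|\psi\rangle|^2-|\langle-\beta|\psi\rangle|^2\Big).\tag{27}$$

Consider the coherent state of Ref. [13], with $K=10^{-2}$ and $(\bar q,\bar p)=(-3,2.5)$. Here $|\langle-\beta|\psi\rangle|^2=e^{-27.625}$, so the average (27) exceeds $\frac12-10^{-12}$.

To bound $F_K$, use the coordinates $(-u,v)$. The left lobe is convex, and substitution in $h_K$ shows that it contains the points $(0.03,2)$, $(0.43,5.5)$, $(3,5.5)$ and $(3,2)$. The Wigner function is a Gaussian centered at $(0.5,5.5)/\sqrt2$, with standard deviation $1/\sqrt2$.

The four sides of this quadrilateral lie more than $0.15$, $2.27$, $3.7$ and $2.67$ standard deviations from the center. Adding the four normal tails gives

$$F_K<0.441+0.012+0.001+0.004<0.46 .$$

Thus the bound fails for this very state at times beyond those simulated in Ref. [13].

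## V. Conclusions

The positive-energy bound holds for all sub-barrier displaced Fock states in the inverted oscillator. The reason is that the Wigner function of a Fock state, despite its negativity, has a positive integral along the outward rays of Lemma 1.

The bound is not a general property of the Kerr model. During the first passage its validity is governed by the sign of $\Lambda_n(d)$, which is always positive exactly for $n\le3$. Repeated passages drive the transmission toward $1/2$ and break the bound for coherent states as well.

Theorems 2 and 3 are asymptotic, and we have not estimated how small $K$ must be. In particular, they do not decide whether the first-passage bound holds at $K=10^{-2}$. Equation (27) and the counterexample that follows it require no limit in $K$.

## VI. Data availability

No simulations were performed and no data were generated.
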